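\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Gt}{\widetilde G}
\newcommand{\lie}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}

\title{Orderable Dehn fillings from a conservation law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Culler and Dunfield showed that, under a rigidity hypothesis, a simple root of the Alexander polynomial on the unit circle makes an interval of Dehn fillings orderable. We give a short elementary proof for rational homology solid tori, with no rigidity hypothesis. The representations into $\widetilde{\PSL_2\R}$ come from one application of the implicit function theorem, in which the meridian is allowed to dilate as well as rotate. The two sides of a Seifert surface have the same boundary, and this forces the dilation to be trivial. The nonzero number which makes that step work also shows that the longitude rotates.
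\end{abstract}

\maketitle

\section{Introduction}

Call a closed $3$-manifold \emph{orderable} if its fundamental group is nontrivial and has a total order preserved by left multiplication. We are concerned with which Dehn fillings $M(r)$ of a $3$-manifold $M$ with torus boundary have this property. The interest of the question comes from the conjecture of Boyer, Gordon, and Watson \cite{BGW} that an irreducible $\Q$-homology sphere is orderable exactly when it is not an $L$-space. Our purpose is to give a direct proof of the following result; see Section~\ref{sec:background} for conventions.

\begin{theorem}\label{thm:main}
Let $M$ be an irreducible $\Q$-homology solid torus whose longitude has order $k$ in $H_1(M;\Z)$. Assume that the Alexander polynomial $\Delta_M$ has a simple root $\xi$ with $|\xi|=1$ and $\xi^k\neq1$. Then for some $a>0$, every filling $M(r)$ with $r\in\Q$ and $0<|r|<a$ is orderable.
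\end{theorem}

\begin{corollary}\label{cor:main}
Let $M$ be a knot exterior in a $\Z$-homology sphere, with $M(0)$ prime. If $\Delta_M$ has a simple root of modulus one, then for some $a>0$, every filling $M(r)$ with $r\in\Q$ and $|r|<a$ is orderable.
\end{corollary}

These contain the main theorem of Culler and Dunfield in both of its forms. Their \cite[Theorem 1.2]{CD} is Corollary~\ref{cor:main} with the extra assumption that all closed essential surfaces in $M(0)$ are fibers. Their \cite[Theorem 7.1]{CD} is Theorem~\ref{thm:main} with an extra assumption, longitudinal rigidity, on the character variety of $M(0)$. Herald and Zhang \cite{HZ} removed these assumptions for knots in $\Z$-homology spheres.

Culler and Dunfield also prove a second, independent result \cite[Theorem 1.4]{CD}.

\begin{theorem}\label{thm:real}
Let $M$ be the exterior of a hyperbolic knot $K$ in a $\Z$-homology sphere, and assume that the trace field of $M$ embeds in $\R$. Then the following are orderable:
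\begin{enumerate}
\item[(a)] the $d$-fold cyclic branched cover of $K$, for all large $d$;
\item[(b)] $M(r)$, for all rational $r$ in some half-line;
\item[(c)] $M(r)$, for all rational $r\neq0$ close enough to $0$.
\end{enumerate}
\end{theorem}

We include a brief proof for completeness. It is their argument, rearranged so that it does not need the structure theory of the translation extension locus. The new proof in this paper is that of Theorem~\ref{thm:main}.

\subsection{Arcs of representations}

As in \cite{CD}, the orders come from representations into $\Gt=\widetilde{\PSL_2\R}$, a method going back to \cite{EHN}. One needs a path of representations of $\pi_1(M)$ in which the boundary acts by rotations, and one needs the angle of the longitude to vary along it.

Earlier proofs meet these two needs separately. The path was first found by Frohman and Klassen \cite{FK}, and was studied by cohomological methods in \cite{HPS,HP}. Culler and Dunfield take it from \cite{HP} and use their rigidity assumption to make the longitude move. Closest to our result is that of Herald and Zhang \cite{HZ}. They get the motion of the longitude from Herald's gauge-theoretic work on $\SU(2)$ representations \cite{Her}, and carry it to $\SL_2\R$ along the complex curve of characters given by \cite{HPS}. For multiple roots, paths of representations are constructed in \cite{DR,Liu}.

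Here both needs are met by one computation. Cutting along a Seifert surface writes the relations of $\pi_1(M)$ as $\cB(X)=t\cdot\cA(X)$, where $t$ is the unit complex number by which the meridian rotates. After normalizing, there is one more real equation than there are unknowns. We restore the balance by letting $t$ range over $\C$, and then a simple root is exactly what the implicit function theorem requires. The solution has $|t|=1$ after all: the longitude must have the same angle whichever side of the surface it is computed from, while to leading order a dilation multiplies that angle by $|t|^2$. This works provided the leading term of the angle is nonzero, which is a few lines of linear algebra and is also just what we need to order the fillings. Apart from textbook material, the proof of Theorem~\ref{thm:main} quotes only the two results in Section~\ref{sec:orders}, which \cite{CD} and \cite{HZ} use as well.

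Several of the ingredients are borrowed. Rescaling near the abelian representation is the usual device for bifurcation from a simple eigenvalue \cite{CR}, and is a form of the passage from Euclidean to hyperbolic geometry in \cite{FK}. Adding a parameter which a conserved quantity then kills is how the Lyapunov center theorem is derived from the Hopf bifurcation theorem \cite{AY,Sch}. Lemma~\ref{lem:linear} is a standard fact from Krein's theory of maps preserving an indefinite form. Lemma~\ref{lem:filling} is a condensed version of a lemma of Agol and Futer \cite[Lemma 8.4]{CD}.

\subsection{Plan of the paper}

Section~\ref{sec:background} gives the topological background, and Section~\ref{sec:group} the facts we need about $\Gt$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:alex} and Theorem~\ref{thm:real} in Section~\ref{sec:real}. We close with two questions in Section~\ref{sec:open}.

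\section{Background}\label{sec:background}

\subsection{Conventions and framings}

Our $3$-manifolds are compact, connected, and orientable. A \emph{$\Q$-homology solid torus} is such a manifold $M$ with torus boundary and first Betti number one. Fix an epimorphism $\phi\colon\pi_1(M)\to\Z$ and a \emph{framing}, meaning a basis $(\mu,\lambda)$ of $\pi_1(\partial M)$ with $\phi(\lambda)=0$ and $\phi(\mu)>0$. By Poincar\'e duality, $\phi(\mu)$ equals the order $k$ of the \emph{longitude} $\lambda$ in $H_1(M;\Z)$. For a knot exterior in a $\Z$-homology sphere, we take $\mu$ to be the meridian. The filling $M(p/q)$ kills $\mu^p\lambda^q$.

The polynomial $\Delta_M$ is the order of the first homology of the infinite cyclic cover, as a $\Z[t^{\pm1}]$-module. Its coefficients are real, so exchanging $t$ and $t^{-1}$ does not affect its roots on the unit circle or their multiplicities.

\subsection{Two quoted results}\label{sec:orders}

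\begin{theorem}[{\cite[Theorem 1.1]{BRW}}]\label{thm:BRW}
A closed irreducible $3$-manifold is orderable if its fundamental group has a nontrivial homomorphism to a left-orderable group.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{GL}}]\label{thm:GL}
An irreducible $3$-manifold with torus boundary has at most three reducible Dehn fillings.
\end{theorem}

\subsection{Seifert surfaces}

The following kind of presentation is well known; compare \cite{Lin}.

\begin{lemma}\label{lem:pres}
Let $M$ be a $\Q$-homology solid torus with $k=1$. There are an even number $n$ and homomorphisms of free groups $\alpha,\beta\colon\langle y_1,\dots,y_n\rangle\to\langle x_1,\dots,x_n\rangle$ such that
\[
\pi_1(M)=\bigl\langle \mu,x_1,\dots,x_n \bigm| \mu\,\alpha(y_j)\,\mu^{-1}=\beta(y_j)\text{ for } 1\le j\le n\bigr\rangle
\]
and the following hold.
\begin{enumerate}
\item[(a)] For $\delta=[y_1,y_2]\cdots[y_{n-1},y_n]$, the words $\alpha(\delta)$ and $\beta(\delta)$ are equal in the free group, and they represent $\lambda$.
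\item[(b)] Let $A$ and $B$ be the matrices whose $j$th rows list the exponent sums of $\alpha(y_j)$ and $\beta(y_j)$. Then $\Delta_M(t)=\det(B-tA)$ up to a unit, and $\det(B-A)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a connected orientable surface $F$ bounded by $\lambda$ and cut $M$ along it. The result is connected and has connected boundary. It becomes a handlebody when we drill out the cocores of the $2$-handles in a handle decomposition without $3$-handles. Slide the ends of these arcs onto one side of $F$, and add tubes to $F$ along them. Cutting along the new $F$ gives the handlebody above together with some $1$-handles, namely the insides of the tubes. So we may assume that cutting along $F$ gives a handlebody $H$.

If $F$ has genus $n/2$, then $\partial H$ has genus $n$. Let the $x_j$ be a basis of $\pi_1(H)$, and let the $y_j$ be a basis of $\pi_1(F)$ with $\partial F=\delta$. Use the arc of $\mu$ crossing the annulus $H\cap\partial M$ to join base points, and let $\alpha$ and $\beta$ be induced by the two copies of $F$ in $\partial H$. Van Kampen's theorem gives the presentation. Both $\alpha(\delta)$ and $\beta(\delta)$ are the core of the annulus, which proves (a). By Mayer--Vietoris, $B-tA$ presents the first homology of the infinite cyclic cover. Finally, $H_1(M;\Z)$ is the sum of $\Z$ and the group presented by $B-A$, so the latter group is finite.
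\end{proof}

\section{Rotations in $\widetilde{\PSL_2\R}$}\label{sec:group}

\subsection{Coordinates}

We regard $\Gt$ as the universal cover of $\SU(1,1)$, which acts on the unit disc. Since $\Gt$ acts faithfully on $\R$ by increasing homeomorphisms, it is left-orderable. Identify its Lie algebra $\lie$ with $\C\times\R$ by
\[
(z,\theta)\longleftrightarrow\frac12\begin{pmatrix} i\theta& z\\ \bar z&-i\theta\end{pmatrix},
\]
and put $R(\psi)=\exp(0,\psi)$, which rotates the disc by the angle $\psi$. Then $R$ is an isomorphism from $\R$ onto the stabilizer $S\le\Gt$ of the origin, and $R(2\pi)$ is central. If $e^{i\psi}\ne1$, then anything commuting with $R(\psi)$ preserves its unique fixed point and so lies in $S$. Multiplying matrices gives
\begin{gather}
R(\psi)\exp(z,\theta)R(\psi)^{-1}=\exp(e^{i\psi}z,\theta),\label{eq:conj}\\
\bigl[(z,\theta),(w,\eta)\bigr]=\bigl(i\theta w-i\eta z,\ \im(z\bar w)\bigr).\label{eq:bracket}
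\end{gather}

\subsection{From rotations to orders}

A \emph{rotation arc} for $M$ is a pair $(m,\ell)$ of continuous real functions on an interval such that, for each $s$, some homomorphism $\rho_s\colon\pi_1(M)\to\Gt$ has
\[
\rho_s(\mu)=R(m(s))\quad\text{and}\quad\rho_s(\lambda)=R(\ell(s)).
\]
Up to scale, this is a path in the translation extension locus of \cite{CD}. For $N\in\Z$, the \emph{twist} $\gamma\mapsto\rho_s(\gamma)R(-2\pi N\phi(\gamma))$ is again a homomorphism, and it replaces $(m,\ell)$ by $(m-2\pi kN,\ell)$.

\begin{lemma}\label{lem:filling}
If an irreducible $\Q$-homology solid torus $M$ has a rotation arc with $\ell$ nonconstant, then $M(r)$ is orderable for all rational $r\ne0$ close enough to $0$.
\end{lemma}

\begin{proof}
Restrict to a closed interval on which $\ell$ has no zeros and takes different values at the two ends. When $r=p/q$ is small and nonzero, the values of $m+\ell/r$ at the ends differ by more than $2\pi k$. Hence $m(s)+\ell(s)/r=2\pi kN$ for some $s$ and some $N\in\Z$. The corresponding twist of $\rho_s$ kills $\mu^p\lambda^q$ but not $\lambda$, so it gives a nontrivial homomorphism $\pi_1(M(r))\to\Gt$. Now apply Theorems~\ref{thm:GL} and~\ref{thm:BRW}.
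\end{proof}

\section{Simple roots and orderability}\label{sec:alex}

The content of Theorem~\ref{thm:main} is in the next statement, for which $M$ need not be irreducible.

\begin{proposition}\label{prop:arc}
Let $M$ be a $\Q$-homology solid torus, and let $\xi=e^{i\psi}$ be a simple root of $\Delta_M$ with $\psi\in\R$ and $\xi^k\neq1$. Then $M$ has a rotation arc, defined for $s$ near $0$, with
\[
m(0)=k\psi\quad\text{and}\quad \ell(s)=cs^2+O(s^3)\quad\text{for some }c\neq0.
\]
\end{proposition}

We first deduce the results of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
The theorem is Proposition~\ref{prop:arc} combined with Lemma~\ref{lem:filling}. In the corollary we have $k=1$, and $\xi\neq1$ by Lemma~\ref{lem:pres}(b). Any sphere in $M$ separates, and in $M(0)$ the side of it containing $\partial M$ has first Betti number one. As $M(0)$ is prime, the other side is a ball. So $M$ is irreducible, and the theorem covers $r\neq0$. The manifold $M(0)$ is either $S^2\times S^1$ or irreducible, and its fundamental group maps onto $\Z$. It is therefore orderable, by Theorem~\ref{thm:BRW} in the second case.
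\end{proof}

The simplicity of the root enters only through the following lemma.

\begin{lemma}\label{lem:linear}
Let $h$ be a nondegenerate Hermitian form on $\C^n$, and let $A$ and $B$ be $n\times n$ matrices with $h(Az,Aw)=h(Bz,Bw)$ for all $z$ and $w$. Let $\xi$ be a simple root of $\det(B-tA)$ with $|\xi|=1$. Choose $v\neq0$ with $Bv=\xi Av$, and a complement $W$ to $\C v$ in $\C^n$. Then:
\begin{enumerate}
\item[(a)] the map $W\oplus\C\to\C^n$ given by $(w,\zeta)\mapsto(B-\xi A)w-\zeta Av$ is an isomorphism;
\item[(b)] $h(Av,Av)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w_2,\dots,w_n$ be a basis of $W$. Since $(B-tA)v=(\xi-t)Av$, the polynomial $\det(B-tA)$ is a nonzero constant times
\[
(\xi-t)\det\bigl(Av,\ (B-tA)w_2,\ \dots,\ (B-tA)w_n\bigr).
\]
The root is simple, so the last determinant is nonzero at $t=\xi$. This is (a). Next, for every $w$,
\[
h\bigl((B-\xi A)w,\ \xi Av\bigr)=h(Bw,Bv)-|\xi|^2h(Aw,Av)=0.
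\]
If $Av$ were also orthogonal to itself, then by (a) it would be a nonzero vector orthogonal to all of $\C^n$. This proves (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:arc} when $k=1$]
Use the presentation of Lemma~\ref{lem:pres}. Write a point of $\lie^n$ as $X=(X_1,\dots,X_n)=(z,\theta)$, with $z\in\C^n$ and $\theta\in\R^n$. For $t\in\C$, put $t\cdot X=(tz,\theta)$.

\smallskip
\emph{Step 1: the equations.} A word $\omega$ in $n$ letters defines an analytic map
\[
\omega(X)=\log\omega(\exp X_1,\dots,\exp X_n)\in\lie
\]
for $X$ near $0$. Let $\cA(X),\cB(X)\in\lie^n$ list the values of the words $\alpha(y_j)$ and $\beta(y_j)$, and let $\Phi(X)$ be the $\theta$-coordinate of $\delta(X)$. By \eqref{eq:conj}, the assignment $x_j\mapsto\exp X_j$ and $\mu\mapsto R(m)$ defines a representation of $\pi_1(M)$ whenever
\begin{equation}\label{eq:rep}
\cB(X)=e^{im}\cdot\cA(X).
\end{equation}
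The Baker--Campbell--Hausdorff formula and \eqref{eq:bracket} give
\[
\cA(X)=AX+O(|X|^2),\qquad \cB(X)=BX+O(|X|^2),\qquad \Phi(X)=h(z,z)+O(|X|^3),
\]
where $h$ is the nondegenerate Hermitian form with $h(z,z)=\sum_{j=1}^{n/2}\im(z_{2j-1}\bar z_{2j})$. Hence the rescaled maps
\[
\cA_s(X)=s^{-1}\cA(sX),\qquad\cB_s(X)=s^{-1}\cB(sX),\qquad\Phi_s(X)=s^{-2}\Phi(sX)
\]
extend analytically to a neighborhood of $\{s=0\}$ in $\R\times\lie^n$, with $\cA_0=A$, $\cB_0=B$, and $\Phi_0(X)=h(z,z)$. The equality $\alpha(\delta)=\beta(\delta)$ and formula \eqref{eq:conj} give, respectively,
\begin{equation}\label{eq:conserve}
\Phi_s(\cA_s(X))=\Phi_s(\cB_s(X))\qquad\text{and}\qquad\Phi_s(t\cdot X)=\Phi_s(X)\ \text{ when }|t|=1.
\end{equation}
At $s=0$, the first identity reads $h(Az,Az)=h(Bz,Bz)$. By polarization, Lemma~\ref{lem:linear} applies. Take $v$ and $W$ as there, and set $c=h(Av,Av)\neq0$.

\smallskip
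\emph{Step 2: solving with $t$ complex.} Consider the equation
\begin{equation}\label{eq:relaxed}
\cB_s(X)-t\cdot\cA_s(X)=0,\qquad X=(v+w,\theta),
\end{equation}
in the unknowns $(w,\theta,t)\in W\times\R^n\times\C$. At $s=0$ its left side is
\[
\bigl((B-tA)(v+w),\ (B-A)\theta\bigr).
\]
This vanishes at $(0,0,\xi)$, and its derivative there is invertible by Lemmas~\ref{lem:linear}(a) and~\ref{lem:pres}(b). The implicit function theorem gives a smooth family $X(s),t(s)$ of solutions of \eqref{eq:relaxed}, with $X(0)=(v,0)$ and $t(0)=\xi$. Write $t(s)=u(s)e^{im(s)}$, where $u$ and $m$ are smooth real functions with $u(0)=1$ and $m(0)=\psi$.

\smallskip
\emph{Step 3: there is no dilation.} Put $Y(s)=\cA_s(X(s))$, and for real $u$ put $f(s,u)=\Phi_s(u\cdot Y(s))$. Equations \eqref{eq:conserve} and \eqref{eq:relaxed} give
\[
f(s,1)=\Phi_s\bigl(\cB_s(X(s))\bigr)=\Phi_s\bigl(t(s)\cdot Y(s)\bigr)=f(s,u(s)).
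\]
Since $Y(0)=(Av,0)$, we have $f(0,u)=cu^2$. So $\partial f/\partial u$ has no zeros on some rectangle around $(0,1)$, and there $f$ is injective in $u$. Therefore $u(s)=1$ for all small $s$.

\smallskip
\emph{Step 4: the longitude.} Now $sX(s)$ and $m(s)$ satisfy \eqref{eq:rep}, so they define a representation $\rho_s$ with $\rho_s(\mu)=R(m(s))$. As $\lambda=\alpha(\delta)$, we have $\rho_s(\lambda)=\exp\delta(sY(s))$. This element is close to the identity and commutes with $R(m(s))$, and $e^{im(s)}\neq1$ for small $s$. By \eqref{eq:conj}, the $z$-coordinate of $\delta(sY(s))$ is therefore zero. Thus $\rho_s(\lambda)=R(\ell(s))$, where
\[
\ell(s)=\Phi(sY(s))=s^2f(s,1)=cs^2+O(s^3).\qedhere
\]
\end{proof}

The general case follows by adjoining a $k$th root of $\mu$, which also explains the hypothesis $\xi^k\neq1$.

\begin{proof}[Proof of Proposition~\ref{prop:arc} when $k>1$]
Let $V$ be a solid torus, and let $\tau\subset\partial V$ be a curve parallel to its core. Choose a simple closed curve on $\partial V$ that meets $\tau$ once and is homotopic to $\tau^k$ in $V$. Form $M'$ by gluing an annular neighborhood of this curve to an annular neighborhood of $\mu$ in $\partial M$. Do this so that $\tau$ and $\lambda$ cross the annulus along the same arc, in opposite directions. Then
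\[
\pi_1(M')=\langle\pi_1(M),\tau\mid\tau^k=\mu\rangle,
\]
and $\partial M'$ is a torus whose fundamental group has basis $\mu$ and $\lambda\tau$. So $M'$ is a $\Q$-homology solid torus, and $\phi$ extends to it with $\phi(\tau)=1$. The pair
\[
\mu'=\lambda\tau,\qquad\lambda'=(\lambda\tau)^k\mu^{-1}
\]
is a framing of $M'$ with $\phi(\mu')=1$.

The infinite cyclic cover $\widetilde M'$ is obtained from that of $M$ by attaching $\R\times D^2$ along $k$ disjoint strips, which $t$ permutes cyclically. The Mayer--Vietoris sequence is
\[
0\to H_1(\widetilde M)\to H_1(\widetilde M')\to\Z[t^{\pm1}]/(1+t+\dots+t^{k-1})\to0,
\]
and so $\Delta_{M'}=(1+t+\dots+t^{k-1})\Delta_M$. Because $\xi^k\neq1$, the number $\xi$ is a simple root of $\Delta_{M'}$.

The case already proved gives representations $\rho_s$ of $\pi_1(M')$, with a rotation arc $(m',\ell')$. We have $\rho_s(\mu)=R(m(s))$, where $m=km'-\ell'$. Since $m(0)=k\psi$, we have $e^{im(s)}\neq1$ for small $s$. Both $\lambda$ and $\tau$ commute with $\mu$, so $\rho_s$ sends them into the abelian group $S$. It follows that $\rho_s(\lambda')=\rho_s(\lambda)^k$. Restricting $\rho_s$ to $\pi_1(M)$ gives the required arc $(m,\ell'/k)$.
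\end{proof}

\section{Real places and orderability}\label{sec:real}

Let $M$ be as in Theorem~\ref{thm:real}, with trace field $\mathbb F$. Following \cite[Section 8]{CD}, we use three facts from hyperbolic geometry.
\begin{enumerate}
\item[(H1)] After conjugation, the holonomy lifts to a representation $\rho_{\mathrm{hyp}}\colon\pi_1(M)\to\SL_2\mathbb F$ \cite[Proposition 3.1.1]{CS}, \cite[Theorem 3.3.8]{MR}. Moreover $\tr\rho_{\mathrm{hyp}}(\lambda)=-2$ \cite[Corollary 2.4]{Cal}.
\item[(H2)] The variety $\Hom(\pi_1(M),\SL_2\C)$ is smooth at $\rho_{\mathrm{hyp}}$, and the traces of $\mu$ and $\lambda$ have nonzero differentials there. This is \cite[Corollaire 3.28]{Por}, pulled back from the character variety, over which the irreducible representations form a principal $\PSL_2\C$-bundle.
\item[(H3)] For large $d$, the $d$-fold cyclic branched cover of $K$ is hyperbolic, and hence irreducible. This is Thurston's Dehn filling theorem for orbifolds \cite[Appendix B]{BP}.
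\end{enumerate}

\begin{lemma}\label{lem:real}
The manifold $M$ has a rotation arc on an interval $(0,\epsilon)$ such that $m$ has no zeros, $\ell$ is nonconstant, and $(m,\ell)\to(0,\ell_0)$ as $s\to0$, with $\ell_0\neq0$.
\end{lemma}

\begin{proof}
Apply a real embedding of $\mathbb F$ to $\rho_{\mathrm{hyp}}$ to get $\sigma_0\colon\pi_1(M)\to\SL_2\R$. The variety and the trace functions are defined over $\Q$, so (H2) holds at $\sigma_0$ too. Near a smooth real point, the real points form a manifold whose tangent space spans the complex one. So there is a smooth path $\sigma_s$ of real representations along which both traces have nonzero derivative. As $\tr\sigma_0(\mu)=\pm2$, we can direct the path so that $\sigma_s(\mu)$ is elliptic for $s\in(0,\epsilon)$.

On this interval, conjugate $\sigma_s$ continuously into $\SU(1,1)$ so that $\sigma_s(\mu)$, and hence $\sigma_s(\lambda)$, fixes the origin. Since $H^2(\pi_1(M);\Z)=H^2(M;\Z)=0$, one of these representations lifts to $\Gt$, and then the whole path does. We obtain a rotation arc with
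\[
2\cos(m(s)/2)=\tr\sigma_s(\mu)\quad\text{and}\quad2\cos(\ell(s)/2)=\tr\sigma_s(\lambda).
\]
Thus $\ell$ is nonconstant, and by (H1) it tends to an odd multiple of $2\pi$. Also, $m$ avoids $2\pi\Z$ and tends to a point of it. A twist moves that point to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Use the arc of Lemma~\ref{lem:real}, shortened so that $\ell$ has no zeros. Part (c) is Lemma~\ref{lem:filling}. For (b), the function $-\ell/m$ tends to $+\infty$ or $-\infty$ as $s\to0$, so it takes every value in some half-line. When $-\ell(s)/m(s)=p/q$, the representation $\rho_s$ kills $\mu^p\lambda^q$ but not $\lambda$, and Theorems~\ref{thm:GL} and~\ref{thm:BRW} apply.

For (a), if $d$ is large then $m(s)=\pm2\pi/d$ for some $s$. On the subgroup $\phi^{-1}(d\Z)$, the map $\gamma\mapsto\rho_s(\gamma)R(-m(s)\phi(\gamma))$ is a homomorphism, because the second factor is central. It kills $\mu^d$ but not $\lambda$, so it induces a nontrivial homomorphism from the fundamental group of the branched cover to $\Gt$. Now use (H3) and Theorem~\ref{thm:BRW}.
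\end{proof}

\section{Further questions}\label{sec:open}

Our argument says nothing about multiple roots, where Lemma~\ref{lem:linear} fails.

\begin{enumerate}
\item Suppose the kernel of $B-\xi A$ has dimension greater than one, but the form $h(Av,Av)$ is definite on it. Must there be a rotation arc with $\ell$ nonconstant?
\item For knots in $S^3$, Liu \cite{Liu} obtains a path of irreducible $\SL_2\R$ representations from any root of odd order on the unit circle. When does the angle of the longitude vary along such a path?
\end{enumerate}

\end{document}
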